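# Removing the spin–orbit error floor of parity readout with a Larmor-synchronised tunnel barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parity readout of spin qubits relies on the triplet $T_0$ escaping Pauli blockade much faster than $T_\pm$. The ratio $R$ of these rates sets an error floor of about $\ln R/2R$, which no charge sensor or classifier can overcome. Here, we show theoretically that the spin–orbit contribution to this floor can be removed, at any magnetic field direction, by opening the interdot barrier in step with the spin precession. For short pulses, parity is conserved exactly, whatever the spin–orbit angle, exchange or charge environment. For finite pulses, $T_\pm$ decay is suppressed while $T_0$ decay is unchanged, and we find the best suppression possible at a given bandwidth. Using the lifetimes and sensor noise reported for a silicon MOS unit cell, and assuming a wider readout window, we calculate an error of $2.3\times10^{-4}$ for an 11 mV barrier tone. This is ten times below the floor of static operation at the same bias.

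---

Pauli spin blockade (PSB) converts the parity of two spins into a charge that a compact sensor can detect [1]. Lainé *et al.* recently combined it with a single-electron box in an industrial MOS device and reported 99.92% fidelity in 340 µs [2], on a par with the best transistor-based sensors (Appendix A). Their optimum lay at the barrier voltage that maximised the ratio of the $T_-$ and $T_0$ lifetimes. Further progress therefore depends on the spin-to-charge conversion, which also limits recent experiments with much larger signal-to-noise ratios [3].

Spin–orbit coupling lets the polarised triplets tunnel [4]. It can be neutralised by pointing the field along a "magic" direction [5,6], but that direction differs between dot pairs, whereas the field is shared by the whole array. Latching protects the charge once conversion is over [7]. Adiabatic mapping separates one state from the other three [8], and finer discrimination is possible with sequential measurements [9]. Driven double dots can also host dark states, through spin resonance [10] or photon-assisted tunnelling [11], and barrier modulation has been studied as a spectroscopic tool [12]. To our knowledge, none of these works obtains a parity measurement free of spin–orbit leakage at a general field direction.

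Here, we obtain one by timing the tunnelling. Our starting point is the observation of Qvist and Danon that dark states appear when the Zeeman field in one dot vanishes [6]. A spin sampled once per Larmor period behaves as if its field were zero, as in synchronous optical pumping [13]. We show that this restores an exact parity blockade, calculate the leakage for finite pulses, and evaluate the resulting fidelity. Pulse shaping has previously been used against spin–orbit errors in exchange gates [14]. All results below are analytical, and no experiment or simulation is reported.

## I. Blockade in a tuneable unit cell

We use the standard model with four (1,1) states and the singlet $|S_{02}\rangle$ [4,5], and set $\hbar=1$. Quantising each spin along its own Zeeman field gives

$$H_Z=\tfrac12(\omega_1\sigma_1^z+\omega_2\sigma_2^z),\qquad H_t=t_c(t)\,|S_{02}\rangle\langle b|+\text{h.c.}\tag{1}$$

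Time-reversal-symmetric tunnelling rotates the spin. With a suitable choice of phases, the only state that can tunnel is

$$|b\rangle=e^{-i\alpha\sigma_1^y/2}|S\rangle=c\,|S\rangle+\frac{s}{\sqrt2}\big(|T_+\rangle+|T_-\rangle\big),\tag{2}$$

where $c=\cos(\alpha/2)$ and $s=\sin(\alpha/2)$. The angle $\alpha$ includes both spin-flip tunnelling and any misalignment of the two local fields. We take $0<\alpha<\pi$. The environment couples only to charge.

Deep inside the readout window, $|S_{02}\rangle$ can be eliminated, leaving

$$H_{\rm eff}=H_Z+\lambda\,w(t)\,|b\rangle\langle b|,\qquad \lambda=J-i\Gamma/2.\tag{3}$$

Here $J$ and $\Gamma$ are the time-averaged exchange and charge relaxation rate, and $w\propto t_c^2$ has mean one. The loss of norm is the probability of having tunnelled. Equation (3) requires the spectrum of $t_c(t)$ to be narrow compared with the distance to the window edges and with the structure of the bath spectrum. We assume $|\lambda|\ll\omega_{1,2}$.

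For a static barrier, $T_\pm$ decay at the rate $\Gamma_-=\Gamma s^2/2$. The two odd-parity modes have rates summing to $\Gamma c^2$, and we call the slower one $\Gamma_0$. Hence

$$R\equiv\Gamma_0/\Gamma_-\le\cot^2(\alpha/2),\tag{4}$$

however the barrier is biased.

## II. Results

### A. The floor of static operation

We define the error as the probability of assigning the wrong parity, for the populations $(S,T_0,T_-)=(\tfrac14,\tfrac14,\tfrac12)$ used in Ref. [2]. In the rate model of that work, suppose that $1\le\Gamma_0/\Gamma_-\le R$ at all times, with $R>2$. Then every sensor, classifier and slow barrier schedule has an error of at least

$$F(R)=\frac12\left[1-\Big(1-\frac1R\Big)\Big(\frac2R\Big)^{1/(R-1)}\right]\simeq\frac{1+\ln(R/2)}{2R}\tag{5}$$

(Methods A). This elementary bound includes hidden Markov and neural-network classifiers, and serves as our benchmark.

At a barrier bias of 212 mV, Ref. [2] reports $\Gamma_0^{-1}=170$ µs and $\Gamma_-^{-1}=290$ ms. This gives $R\simeq1700$ and $F=2.3\times10^{-3}$. A fidelity of 99.99% would require $R>5\times10^4$.

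### B. Exact blockade with a synchronised barrier

Let $|\!\uparrow_\vartheta\rangle$ and $|\!\downarrow_\vartheta\rangle$ be the states of spin 1 along an axis tilted from $z$ towards $x$ by $\vartheta$, and let $\sigma_1^\vartheta$ be the corresponding Pauli operator. Define the parity $\Pi_\vartheta=\sigma_1^\vartheta\sigma_2^z$, with $\Pi_\vartheta=-1$ on $|S_{02}\rangle$. Equation (2) becomes

$$|b\rangle=\big(|\!\uparrow_\alpha\downarrow\rangle-|\!\downarrow_\alpha\uparrow\rangle\big)/\sqrt2 .$$

Tunnelling therefore conserves $\Pi_\alpha$. Leakage occurs only because spin 1 precesses about $z$ rather than about the tilted axis.

**Result 1.** *Let tunnelling occur in instantaneous pulses at times $kT$, with arbitrary strengths. Suppose that the one-period propagator of spin 1 commutes with $\sigma_1^\alpha$, and that of spin 2 with $\sigma_2^z$. Then $\Pi_\alpha$ is conserved from pulse to pulse, for any detuning waveform and any charge environment. Even states never tunnel, and tunnelling does not disturb their superpositions.*

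The simplest choice is $T=2\pi/\omega_1$, for which the propagator of spin 1 is $-1$. Odd states are still converted: under Eq. (3), they decay completely provided $(\omega_2-\omega_1)T$ is not a multiple of $2\pi$.

For this choice of $T$ and pulses of finite width, an even state tunnels with probability

$$P_{\rm leak}\le\sin^2\!\alpha\left(\int|t_c(t)\sin(\omega_1t/2)|\,dt\right)^2 .\tag{6}$$

This bound needs no Markov or rotating-wave approximation. At fixed pulse areas, it vanishes as the square of the pulse width (Methods B).

Synchronisation is also essentially necessary. In static nonzero Zeeman fields, a two-dimensional subspace is perfectly blockaded if and only if, over the times when the barrier is open, one of the following holds (Methods C):

- $e^{i\omega_1t}$ is constant;
- $e^{i\omega_2t}$ is constant;
- the pair $(e^{i\omega_1t},e^{i\omega_2t})$ takes at most two values.

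### C. Finite pulses and frequency noise

Consider now any periodic profile $w(t)$ with frequency $\omega=2\pi/T$ near the Larmor frequencies. Choose the time origin so that

$$\mu=\frac1T\int_0^Tw(t)e^{i\omega t}dt\tag{7}$$

is real and non-negative. A static barrier has $\mu=0$, and short pulses have $\mu\to1$. The protected parity is now $\Pi_\vartheta$, with

$$\tan(\vartheta/2)=\mu\tan(\alpha/2).\tag{8}$$

We also allow a weak resonance tone on spin 1, at the same frequency $\omega$. In the rotating frame, spin 2 sees a field $\delta_2=\omega_2-\omega$ along $z$. Spin 1 sees a field with a component $\delta_1$ along the tilted axis and a component $h_\perp$ across it. We call the drive *aligned* when $h_\perp=0$. This holds for $\omega=\omega_1$ with no spin tone. It also holds at other $\omega$ for a tone of suitable phase and Rabi frequency

$$\Omega=(\omega_1-\omega)\tan\vartheta .\tag{9}$$

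**Result 2.** *In the rotating-wave approximation to Eq. (3), and for any $\alpha$, the state differs in norm from one evolving with exact conservation of $\Pi_\vartheta$ by at most*

$$\big[\,|\lambda|s^2(1-\mu^2)+h_\perp/2\,\big]\,t .\tag{10}$$

*For small $s$ and $h_\perp=O(s)$, the odd states decay as for a static barrier with the same $J$ and $\Gamma$. To order $s^2$, the tilted triplets $T_\pm$ decay at the rates*

$$\Gamma_\pm^{\rm sync}=\kappa_\pm\Gamma_-,\qquad \kappa_\pm=1-\mu^2+\frac{(h_\perp/s)^2\,\delta_2^2}{|2\delta_1\delta_2\mp\lambda(\delta_1+\delta_2)|^2}.\tag{11}$$

The derivation is given in Methods D. An aligned drive thus replaces $R$ by $R/\kappa$, with $\kappa=1-\mu^2$, and the limit (4) no longer applies.

**Robustness.** A convenient choice is to place $\omega$ midway between the two Larmor frequencies. Then $\delta_1+\delta_2\simeq0$, and the exchange drops out of Eq. (11). A quasi-static shift $u$ of $\omega_1$ produces $h_\perp\simeq2\mu s|u|$, so that

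$$\kappa=1-\mu^2+\mu^2u^2/\delta_1^2 .\tag{12}$$

This holds while the frequency shifts are small compared with both $|\delta_1|$ and $\delta_1^2/|\lambda|$.

The natural-silicon device of Ref. [2] has $S$–$T_0$ oscillations at 17 MHz and $T_2^*=0.4$ µs. We take these to give $|\delta_1|/2\pi=8.5$ MHz and a Gaussian spread of 0.4 MHz per spin. The last term of Eq. (12) is then only $2\times10^{-3}$. By Eq. (4), the required Rabi frequency is at most about 0.4 MHz.

**Measuring the computational parity.** Ramping the spin tone on adiabatically, with the barrier closed, maps the ordinary parity $\Pi_0$ onto $\Pi_\vartheta$. In the example above, $1/|\delta_1|=19$ ns, so a microsecond ramp suffices. Without a spin tone, one rotation of spin 1 by $\vartheta$ does the same and can be merged with the preceding gate. Omitting that rotation costs an error $\sin^2(\vartheta/2)\le1/(1+R)$, which carries no logarithm.

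### D. Choosing the barrier waveform

Tunnel rates depend exponentially on the barrier voltage, so a single sinusoid already produces sharp pulses. For $w\propto e^{z\cos\omega t}$,

$$\mu=\frac{I_1(z)}{I_0(z)},\qquad\kappa=\frac1z+O(z^{-3}),\tag{13}$$

where $I_k$ are modified Bessel functions. The r.m.s. width of the spectrum of $t_c$ is $\omega\sqrt{z\mu}/2$.

The readout window limits the usable bandwidth. If $t_c(t)$ contains no harmonic above $N\omega$, then

$$\kappa\ge\sin^2\frac{\pi}{2N+2},\tag{14}$$

and this bound is attained (Methods E). The optimal waveform changes sign, which a barrier gate cannot do. A non-negative waveform achieves $\kappa\simeq3/(N+1)^2$, within 22% of the optimum at large $N$. The best lifetime ratio therefore grows as the square of the bandwidth.

### E. Parity fidelity

The readout sequence has three steps:

1. Move to the readout point with the barrier closed, and tilt spin 1.
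2. Run the aligned barrier drive for a time $t_1$.
3. Keep the drive on, average the sensor signal for a time $t_2$, and threshold it at the midpoint.

A wrong result requires an even state to decay, an odd state to survive step 2, or the sensor noise to cross the threshold. To the order of Eq. (11),

$$P_{\rm err}\le\tfrac12\kappa\Gamma_-(t_1+t_2)+\tfrac12e^{-\Gamma_0t_1}+\tfrac12\,{\rm erfc}\!\left(\frac{\rm SNR}{2\sqrt2}\right).\tag{15}$$

We have assigned the slower rate $\Gamma_0$ to both odd modes. They decay independently when $\Gamma$ is small compared with their splitting, which we assume.

At $t_1=\Gamma_0^{-1}\ln(R/\kappa)$, the conversion error, meaning the part accumulated during step 2, is

$$\frac{\kappa}{2R}\left[1+\ln\frac R\kappa\right].\tag{16}$$

It tends to zero with $\kappa$, while the conversion time grows only logarithmically.

Table I evaluates Eq. (15) with the 212 mV lifetimes of Ref. [2] and its measured SNR of 8.0 at $t_2=328$ µs. The sensor term is then $3.2\times10^{-5}$. In that work, the $T_-$ lifetime falls from 290 ms to about 200 µs over 4 mV. Assuming that $w$ follows the same law, $z$ is 1.8 per millivolt of tone amplitude.

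**Table I.** Calculated parity error for an aligned sinusoidal drive at 100 mT. The mean tunnel rate is the same in every row. The first row is a lower bound, and the others evaluate Eq. (15).

| $z$ | Amplitude (mV) | R.m.s. sideband (µeV) | $\kappa$ | $t_1$ (ms) | Error |
|---|---|---|---|---|---|
| static | 0 | 0 | 1 | any | $\ge2.3\times10^{-3}$ |
| 10 | 5.5 | 18 | 0.10 | 1.66 | $4.0\times10^{-4}$ |
| 20 | 11 | 26 | 0.05 | 1.77 | $2.3\times10^{-4}$ |
| 50 | 27 | 41 | 0.02 | 1.93 | $1.2\times10^{-4}$ |
| 100 | 55 | 58 | 0.01 | 2.05 | $7.6\times10^{-5}$ |

The errors are 6 to 30 times below the static floor. They are also below the $8\times10^{-4}$ reported at the best static bias. That figure, however, includes a charge fluctuator, which neither Eq. (5) nor Eq. (15) contains.

The long $t_1$ reflects the slow bias point. Interpolation gives $\Gamma_-^{-1}\approx47$ ms at 213 mV, where $R$ is largest [2], so $\Gamma_0^{-1}\lesssim28$ µs there. Converting at that mean rate, and sensing at the 212 mV rate, would keep the tabulated errors with $t_1\approx0.3$ ms.

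## III. Discussion

The ratio of triplet lifetimes need not be a fixed property of a device and a field direction. Since the drive is local, each pair in an array can be corrected separately. Result 1 also holds at the large spin–orbit angles of hole qubits, where parity-mode readout can be absent altogether [8]. Their low operating frequencies would make short pulses easier to generate.

Table I is a prediction and not a new measured record. It rests on three conditions.

First, $T_-$ must decay through spin-flip tunnelling. The strong barrier dependence of its lifetime in Ref. [2] is consistent with this but does not establish it. If a fraction $f$ of the decay has another origin, $\kappa$ becomes $f+(1-f)\kappa$.

Second, the sidebands must fit inside the readout window. The 25 µeV window of Ref. [2] is too narrow at 100 mT, so the table does not apply to that device as it was operated. Filling the lower valley widens the window, and MOS devices have been read out in this way at a detuning of about 580 µeV [1]. The lifetimes would then have to be remeasured.

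Third, the barrier tone must not heat the device appreciably, and its effect on the detuning must be compensated during the pulses. Any spin rotation that it drives acts as a spin tone and must be included in the alignment.

The scheme does not shorten the sensor integration time. Its central prediction can be tested without a spin tone: by Eq. (11), the $T_-$ lifetime should increase by $1/(1-\mu^2)$ when the barrier frequency equals either Larmor frequency.

## IV. Methods

### A. Static floor

Tell the classifier whether the initial state was $S$ and, if not, the exact time of decay. The sensor record holds no further information about the initial state. Write

$$\Gamma_0=g+k,\quad\Gamma_-=\frac gR+k,\qquad g=\frac{R(\Gamma_0-\Gamma_-)}{R-1},\quad k=\frac{R\Gamma_--\Gamma_0}{R-1}.$$

Both $g$ and $k$ are non-negative. The decay time is therefore the earlier of two independent times, one of which has the state-independent rate $k$. Revealing the other can only help the classifier.

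On the clock $x=\int g\,dt$, that time is exponential, with rate 1 for $T_0$ and $1/R$ for $T_-$. The error is thus at least

$$\int_0^\infty\min\left(\frac{e^{-x}}4,\frac{e^{-x/R}}{2R}\right)dx .$$

The two curves cross at $x^*=R\ln(R/2)/(R-1)$. The integral equals $\tfrac12(1-e^{-x^*/R})+\tfrac14e^{-x^*}$, which is Eq. (5).

Before the decay, both triplets give the same sensor signal. The argument therefore also covers schedules chosen by feedback.

### B. Exact blockade

The even subspace is spanned by $|\!\uparrow_\alpha\uparrow\rangle$ and $|\!\downarrow_\alpha\downarrow\rangle$, and is orthogonal to both $|b\rangle$ and $|S_{02}\rangle$. The tunnelling Hamiltonian and the projector $|S_{02}\rangle\langle S_{02}|$ therefore annihilate it and commute with $\Pi_\alpha$. Detuning and charge noise act only through these operators.

Between pulses, the (1,1) states evolve under the two single-spin propagators, whose product commutes with $\Pi_\alpha$ by assumption. This proves Result 1.

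For the odd states, take $T=2\pi/\omega_1$ in Eq. (3). Each pulse multiplies the amplitude of $|b\rangle$ by $e^{-i\lambda T}$, whose modulus is below one. Between pulses, $|\!\uparrow_\alpha\downarrow\rangle$ and $|\!\downarrow_\alpha\uparrow\rangle$ acquire the relative phase $(\omega_2-\omega_1)T$, modulo $2\pi$.

A non-decaying eigenvector of the one-period map would have to be orthogonal to $|b\rangle$ and an eigenvector of the free evolution. The only odd state orthogonal to $|b\rangle$ is the symmetric combination of the two basis states. It is a free eigenvector only if the relative phase is a multiple of $2\pi$. Otherwise, both odd modes decay.

To obtain Eq. (6), compare the true state with the state evolved without $H_t$, which stays in (1,1). By Duhamel's formula, their distance is at most $\int|t_c\beta|\,dt$, where $\beta(t)=\langle b|e^{-iH_Zt}|\psi_0\rangle$. Now

$$|\langle\downarrow_\alpha\!|e^{-i\omega_1t\sigma^z/2}|\!\uparrow_\alpha\rangle|=\sin\alpha\,|\sin(\omega_1t/2)| .$$

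Each even basis state contributes $1/\sqrt2$ times this quantity to $|\beta|$. Any normalised even state thus has $|\beta|\le\sin\alpha\,|\sin(\omega_1t/2)|$. The tunnelling probability is at most the squared distance, which gives Eq. (6).

### C. Necessity of synchronisation

A subspace is perfectly blockaded exactly when it is orthogonal to $e^{iH_Zt}|b\rangle$ at every time when the barrier is open. A two-dimensional one exists if and only if these vectors span at most two dimensions.

All four components of $|b\rangle$ are nonzero. After dividing by them, the vectors are proportional to the rank-one matrices $(x,1)^{\mathsf T}(y,1)$, with $x=e^{i\omega_1t}$ and $y=e^{i\omega_2t}$. Each of the three listed conditions clearly gives a span of dimension at most two.

Conversely, suppose that the span has dimension at most two and that there are at least three distinct pairs $(x,y)$. Any two of the matrices are independent. A third is therefore a combination of them with nonzero coefficients $a_1$ and $a_2$. Its determinant,

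$$a_1a_2(x_1-x_2)(y_1-y_2),$$

must vanish, so any two pairs share a coordinate.

Suppose that two pairs share $x$, so that their values of $y$ differ. No other pair can share $y$ with both, and so every pair has the same $x$. The case of a shared $y$ is identical.

### D. Finite pulses

In the frame rotating at $\omega$ for both spins,

$$|b(t)\rangle=c|S\rangle+\frac s{\sqrt2}\left(e^{i\omega t}|T_+\rangle+e^{-i\omega t}|T_-\rangle\right).$$

For $|\lambda|$, $|\delta_j|$ and $\Omega$ much smaller than $\omega$, the rotating-wave approximation replaces $w(t)|b(t)\rangle\langle b(t)|$ by its period average $M$. Splitting $M$ into a mean and a covariance, both weighted by $w$, gives

$$M=|\bar b\rangle\langle\bar b|+C,\qquad|\bar b\rangle=c|S\rangle+\frac{\mu s}{\sqrt2}\big(|T_+\rangle+|T_-\rangle\big).$$

The covariance $C$ is positive semidefinite and supported on $T_\pm$, with

$$\langle T_\pm|C|T_\pm\rangle=\tfrac12s^2(1-\mu^2).$$

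Comparison with Eq. (2) shows that $|\bar b\rangle=n|S_\vartheta\rangle$. Here $|S_\vartheta\rangle$ is the singlet in the basis tilted by the angle of Eq. (8), and $n^2=c^2+\mu^2s^2$. The averaged Hamiltonian is therefore

$$H=H_{\rm id}+\lambda C+\tfrac12h_\perp\sigma_1^\perp,\qquad H_{\rm id}=\tfrac12(\delta_1\sigma_1^\vartheta+\delta_2\sigma_2^z)+\lambda n^2|S_\vartheta\rangle\langle S_\vartheta| ,$$

where $\sigma_1^\perp$ is a Pauli operator perpendicular to the tilted axis. The field on spin 1 is $(\Omega,0,\omega_1-\omega)$, which lies along that axis when Eq. (9) holds.

The Hamiltonian $H_{\rm id}$ conserves $\Pi_\vartheta$ and causes no loss from even states. Neither $H$ nor $H_{\rm id}$ can increase the norm, and $\|C\|\le{\rm Tr}\,C=s^2(1-\mu^2)$. Duhamel's formula then gives Eq. (10).

For small $s$, the odd block of $H_{\rm id}$ in the basis $(|\!\uparrow_\vartheta\downarrow\rangle,|\!\downarrow_\vartheta\uparrow\rangle)$ is

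$$H_o=\frac12\begin{pmatrix}\delta_1-\delta_2+\lambda&-\lambda\\-\lambda&\delta_2-\delta_1+\lambda\end{pmatrix}+O(s^2).$$

Since $\delta_1-\delta_2=\omega_1-\omega_2+O(s^2)$, this is the odd block of a static barrier.

The even states have energies $E_\pm=\pm(\delta_1+\delta_2)/2$ and lose norm in two ways. The term $\lambda C$ gives the rate $\Gamma s^2(1-\mu^2)/2$ at first order. The term $h_\perp$ flips spin 1 with amplitude $h_\perp/2$ and admixes an odd state $\chi_\pm$. Inverting $E_\pm-H_o$ gives, up to phases,

$$\chi_-=\frac{h_\perp}{D_-}\begin{pmatrix}-\delta_2-\lambda/2\\-\lambda/2\end{pmatrix},\qquad\chi_+=\frac{h_\perp}{D_+}\begin{pmatrix}-\lambda/2\\\delta_2-\lambda/2\end{pmatrix},$$

with $D_\pm=2\delta_1\delta_2\mp\lambda(\delta_1+\delta_2)$. The admixture decays at the rate

$$\gamma_\pm=\Gamma|\langle S_\vartheta|\chi_\pm\rangle|^2=\frac{\Gamma h_\perp^2\delta_2^2}{2|D_\pm|^2}.$$

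Adding the two rates and dividing by $\Gamma_-=\Gamma s^2/2$ gives Eq. (11). Cross terms are of higher order in $s$.

Misalignment also causes a transient. At first order, an initially even state acquires the odd component $(e^{-iE_\pm t}-e^{-iH_ot})\chi_\pm$. The second term can emit a probability of at most $\|\chi_\pm\|^2$. The loss due to $h_\perp$ is thus at most $(\sqrt{\gamma_\pm t}+\|\chi_\pm\|)^2$.

Because $H_o$ is symmetric, the amplitude for an odd state to reach $T_\pm$ is likewise at most $2\|\chi_\pm\|$. For the noise quoted after Eq. (12) and $|\lambda|\le|\delta_1|$, the mean of $\|\chi_\pm\|^2$ is at most about $3\times10^{-6}$. These terms vanish for an aligned drive.

### E. Waveforms

Equation (13) follows from the integral representation of $I_k$ and from

$$\frac{I_1(z)}{I_0(z)}=1-\frac1{2z}-\frac1{8z^2}+O(z^{-3}).$$

With $t_c\propto e^{(z/2)\cos\omega t}$, the mean-square frequency is $\int\dot t_c^{\,2}dt/\int t_c^2dt=\omega^2z\mu/4$.

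For $t_c=\sum_{|k|\le N}a_ke^{ik\omega t}$, Eq. (7) gives

$$\mu\le\frac{\sum_k|a_k||a_{k+1}|}{\sum_k|a_k|^2}.$$

The right-hand side is a Rayleigh quotient of half the adjacency matrix of a path with $2N+1$ vertices. Its largest eigenvalue is $\cos[\pi/(2N+2)]$, with eigenvector $a_k=\cos[\pi k/(2N+2)]$. This is Fejér's inequality [15]. Since the last term of Eq. (11) is non-negative, Eq. (14) follows, with equality for these coefficients and an aligned drive.

The Fejér kernel, $a_k=L-|k|$ with $L=N+1$, is non-negative in time. It satisfies

$$\sum_k a_k^2=\frac{L(2L^2+1)}3,\qquad\sum_k(a_{k+1}-a_k)^2=2L .$$

Hence $\mu=1-3/(2L^2+1)$ and $\kappa\simeq3/L^2$. At large $L$, this exceeds the bound (14) by the factor $12/\pi^2\simeq1.22$.

## Appendix A: Readout benchmarks

The experimental entries are the reported values collected in Ref. [2]. The last row is calculated under the conditions of Section III.

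| Sensor | Platform | Fidelity | Time | Source |
|---|---|---|---|---|
| Transistor | MOS | 99.9% | 100 µs | [16] |
| RF transistor | Si/SiGe | 99.9% | 2 µs | [17] |
| Single-electron box | Nanowire | 99.9% | 20 µs | [18] |
| Single-electron box | MOS | 99.92% | 340 µs | [2] |
| Single-electron box, synchronised barrier | Model | 99.96–99.992% | 2.0–2.4 ms (about 0.6 ms at the interpolated bias) | Table I |
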